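\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{result}{Approximation Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dk}{\dd_{P,k}}
\newcommand{\dw}{\dd^{\mathrm{w}}_{P,k}}
\newcommand{\W}{\mathrm{W}_2}
\newcommand{\B}{\mathrm{B}}
\newcommand{\U}{\mathbf{1}_P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Witnessed $k$-Distance without Wasserstein Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The witnessed $k$-distance is a linear-size substitute for the distance to a measure. Guibas, M\'erigot and Morozov bound its error on a noisy sample of a low-dimensional measure by first showing that the empirical measure is close to the true one in Wasserstein distance. We show that this step can be skipped: it is enough to compare the sample with its own noise-free copy. The resulting proof consists of three short lemmas and quotes only Chernoff's bound. It gives the same error bound with a better exponent in the probability. The original statement omits a hypothesis on the tails of the noise and is false without one. We prove it under a hypothesis that we show to be necessary, and we prove a capped version for arbitrary noise.
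\end{abstract}

\maketitle

\section{Introduction}

Much of the shape of a compact set $K\subseteq\R^d$ can be read from the sublevel sets of its distance function $\dd_K$. When $K$ is known only through a point cloud $P$, the distance to $P$ is a poor estimate of $\dd_K$, since one outlier spoils it. The distance to a measure of Chazal, Cohen-Steiner and M\'erigot \cite{CCM} repairs this by averaging the squared distances to the $k$ nearest points. Its sublevel sets are unions of balls, but of too many to compute with.

Guibas, M\'erigot and Morozov \cite{GMM} proposed to keep one ball per data point, and called the resulting function $\dw$ the \emph{witnessed $k$-distance}. Their main result, the Approximation Theorem, says that $\dw$ is uniformly close to $\dd_K$ with high probability. This note gives a short proof of it.

\para{Earlier work}
The proof in \cite{GMM} has two parts. A deterministic part bounds the error in terms of the Wasserstein distance between the true measure and the empirical one. It uses two results of \cite{CCM} and a concentration lemma. A probabilistic part then bounds this Wasserstein distance, by covering the support, quantizing the measure, estimating the sample frequency of every cell, and building a transport plan.

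Later work refines each part. Buchet, Chazal, Oudot and Sheehy \cite{BCOS} show that $\dw$ is within a factor $\sqrt6$ of the exact $k$-distance. Sharp rates of Wasserstein convergence are given in \cite{FG,WB}; quoting them moves the work of the second part elsewhere without removing it. Chazal, Massart and Michel \cite{CMM} avoid Wasserstein convergence for the exact $k$-distance, by a local analysis of empirical processes.

\para{Contributions}
We work under the three hypotheses of \cite{GMM}.
\begin{itemize}
\item[(H1)] The probability measure $\mu$ has compact support $K$, of diameter $D$, and \emph{dimension at most $\ell$}: there is $\alpha>0$ with $\mu(\B(y,r))\ge\alpha r^\ell$ for all $y\in K$ and $0<r<D$.
\item[(H2)] The noisy measure $\nu$ satisfies $\W(\mu,\nu)\le\sigma$, where $\sigma>0$.
\item[(H3)] The cloud $P$ consists of $N$ independent samples of $\nu$.
\end{itemize}
Let $1\le k\le N$ and $m_0=k/N$. The Approximation Theorem of \cite{GMM} asserts that
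\begin{equation}\label{eq:error}
\norm{\dw-\dd_K}_\infty\le\eps:=54\,m_0^{-1/2}\sigma+24\,m_0^{1/\ell}\alpha^{-1/\ell}
\end{equation}
with probability at least
\begin{equation}\label{eq:form}
1-\gamma\exp\bigl(-\beta N\max(\sigma^{2+2\ell},\sigma^4)-\ell\ln\sigma\bigr),
\end{equation}
for positive constants $\beta,\gamma$ that depend only on $\mu$.

Taken literally, this is false: (H2) allows heavy tails, for which \eqref{eq:error} fails with polynomially small rather than exponentially small probability. The explicit values printed for $\beta$ and $\gamma$ are also incorrect. Section~\ref{sec:discussion} proves both claims. The argument in \cite{GMM} tacitly assumes that the support of $\nu$ has diameter at most $D$, when it applies its Convergence Theorem to $\nu$. We assume less.
\begin{itemize}
\item[(H4)] For some $b>0$ and some coupling $(X,Y)$ of $\nu$ and $\mu$,
\[\E\exp(\norm{X-Y}^2/b^2)\le\exp(2\sigma^2/b^2).\]
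\end{itemize}
This covers bounded and Gaussian noise. It also cannot be weakened: every $\nu$ for which a bound of the form \eqref{eq:form} holds satisfies (H4), by Proposition~\ref{prop:necessary}.

\begin{result}[Theorem~\ref{th:main}]
Under \textup{(H1)--(H4)}, inequality \eqref{eq:error} holds with probability at least
\[1-\exp(-98N\sigma^2/b^2)-\alpha^{-1}\sigma^{-\ell}\exp(-c_\ell N\sigma^2/D^2),\]
where $c_\ell=32(2^\ell-2^{-\ell})^2$. For $\ell\ge1$ one has $c_\ell\ge72$.
\end{result}

For small $\sigma$ this improves on \eqref{eq:form}. It yields \eqref{eq:form} word for word in the setting of the original argument, and also for Gaussian noise with $\sigma\le1$ (Corollary~\ref{cor:form}). Under (H1)--(H3) alone, with $\ell\ge1$, the original statement holds once both functions are capped at $D$ (Proposition~\ref{prop:capped}).

The idea is to draw each data point $X_i$ together with its noise-free partner $Y_i\in K$. The deterministic argument does not need $P$ to be close to $\mu$. It only needs $P$ to be close to \emph{some} measure on $K$ that gives mass $m_0$ to all balls of a suitable radius. The uniform measure on the $Y_i$ is such a measure, and the matching $X_i\mapsto Y_i$ is a ready-made transport plan. The probabilistic part thus reduces to counting points in balls. The lemmas adapt known arguments, credited where they appear; what we believe to be new is this use of the noise-free sample.

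Statements attributed to \cite{GMM} are those of the arXiv version of February 2011. We have not checked them against the journal version.

\para{Outline}
Section~\ref{sec:background} fixes notation. Sections~\ref{sec:witnessed} and~\ref{sec:quality} contain the deterministic part of the proof, and Section~\ref{sec:sampling} the probabilistic part. Section~\ref{sec:discussion}, on which the proof does not depend, examines the hypotheses.

\section{Background}\label{sec:background}

\subsection{Measure}
Balls $\B(y,r)$ are closed. A point cloud is a list $P=(p_1,\dots,p_N)$, with repetitions allowed, and $\U$ is the measure that puts mass $1/N$ on each entry. We use Chernoff's bound \cite[Theorem 4.5]{MU}: a binomial variable $Z$ of mean $M$ satisfies
\begin{equation}\label{eq:chernoff}
\Prob(Z\le\theta M)\le\exp(-(1-\theta)^2M/2)\qquad(0<\theta<1).
\end{equation}

\subsection{Wasserstein distance}
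A \emph{coupling} of $\nu$ and $\mu$ is a random pair $(X,Y)$ whose entries have laws $\nu$ and $\mu$. The distance $\W(\mu,\nu)$ is the minimum of $(\E\norm{X-Y}^2)^{1/2}$ over all couplings.

Two examples illustrate (H4). If an optimal coupling has $\norm{X-Y}\le b$, then (H2) implies (H4), because $e^t\le1+2t$ on $[0,1]$. If $X-Y$ is a centered Gaussian with covariance $d^{-1}\sigma^2\,\mathrm{Id}$, then (H4) holds with $b=2\sigma$, because its left side equals $(1-\frac1{2d})^{-d/2}\le\sqrt2<e^{1/2}$.

\subsection{$k$-Distance}
For a set $C$ of $k$ indices, let
\[\delta_C(x)=\Bigl(\frac1k\sum_{i\in C}\norm{x-p_i}^2\Bigr)^{1/2}.\]
The \emph{$k$-distance} is $\dk=\min_C\delta_C$. By Minkowski's inequality each $\delta_C$ is $1$-Lipschitz, and therefore so is $\dk$.

\section{Witnessed $k$-Distance}\label{sec:witnessed}

Let $C_i$ index the point $p_i$ and its $k-1$ nearest neighbors, with ties broken arbitrarily, so that $\delta_{C_i}(p_i)=\dk(p_i)$. The \emph{witnessed $k$-distance} is
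\[\dw=\min_{1\le i\le N}\delta_{C_i}.\]
This is the function of \cite{GMM}: the square of $\delta_C(x)$ is the squared distance from $x$ to the barycenter of the points of $C$, plus their variance.

Our first lemma is a two-point form of the General Bound of \cite{GMM}, and its proof follows the same idea.

\begin{lemma}[Witness]\label{lem:witness}
For all $x,y\in\R^d$, one has $\dw(x)\le\norm{x-y}+3\,\dk(y)$.
\end{lemma}

\begin{proof}
Let $p_i$ be a point of $P$ nearest to $y$, so that $\norm{y-p_i}\le\dk(y)$. Since $\delta_{C_i}$ and $\dk$ are $1$-Lipschitz and agree at $p_i$,
\[\dw(x)\le\delta_{C_i}(x)\le\norm{x-p_i}+\dk(p_i)\le\norm{x-y}+2\norm{y-p_i}+\dk(y).\qedhere\]
\end{proof}

\section{Approximation Quality}\label{sec:quality}

The next lemma compares $P$ with an arbitrary measure on $K$. The conditioning in its proof is the submeasure argument behind the stability theorem of \cite{CCM}.

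\begin{lemma}[Transport]\label{lem:transport}
Let $\lambda$ be a probability measure concentrated on $K$, with $\lambda(\B(y,r))\ge m_0$ for every $y\in K$. Then
\[\norm{\dw-\dd_K}_\infty\le3(r+s),\qquad\text{where }s=m_0^{-1/2}\,\W(\lambda,\U).\]
\end{lemma}

\begin{proof}
Write an optimal coupling of $\U$ and $\lambda$ as $(p_I,Y)$, where the index $I$ is uniform. For every event $A$ of probability at least $m_0$,
\begin{equation}\label{eq:cond}
\E\bigl[\norm{p_I-Y}^2\mid A\bigr]\le s^2.
\end{equation}

For the lower bound, let $C$ be a set of $k$ indices and take $A=\{I\in C\}$. Since $Y\in K$, we have $\dd_K(x)\le\norm{x-p_I}+\norm{p_I-Y}$. Taking $L^2$ norms conditionally on $A$ gives $\dd_K(x)\le\delta_C(x)+s$. Hence $\dd_K\le\dw+s$.

For the upper bound, let $y$ be a point of $K$ nearest to $x$ and take $A=\{Y\in\B(y,r)\}$. Given $A$, each value of $I$ has probability at most $1/(Nm_0)=1/k$. An average with weights at most $1/k$ is no smaller than the mean of its $k$ smallest terms. With Minkowski's inequality and \eqref{eq:cond}, this gives
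\[\dk(y)\le\E\bigl[\norm{y-p_I}^2\mid A\bigr]^{1/2}\le r+s.\]
The Witness Lemma now yields $\dw(x)\le\dd_K(x)+3(r+s)$.
\end{proof}

The choice $\lambda=\mu$ already gives the deterministic theorem of \cite{GMM}, with $3$ and $3$ in place of $6$ and $24$.

\begin{theorem}[Witnessed Bound]
Under \textup{(H1)}, every cloud $P$ of $N$ points satisfies
\[\norm{\dw-\dd_K}_\infty\le3\,m_0^{-1/2}\,\W(\mu,\U)+3\,m_0^{1/\ell}\alpha^{-1/\ell}.\]
\end{theorem}

\begin{proof}
Apply the Transport Lemma with $r=(m_0/\alpha)^{1/\ell}$. A ball of this radius centered on $K$ has mass at least $m_0$ if $r<D$, and mass $1$ otherwise.
\end{proof}

\section{Empirical Sampling}\label{sec:sampling}

For the main theorem we take $\lambda$ to be the uniform measure on a noise-free sample, so we must show that such a sample has many points in every ball. The corresponding statement for one point per ball is classical in support estimation \cite{CR,CGLM}. We replace the covering used there by a standard averaging argument.

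\begin{lemma}[Counting]\label{lem:counting}
Assume \textup{(H1)}, and let $Y_1,\dots,Y_N$ be independent samples of $\mu$. Let $0<r<D$, $0<\theta<1$ and $q=\alpha r^\ell$. Except with probability at most $q^{-1}\exp(-(1-\theta)^2Nq/2)$, every ball $\B(y,2r)$ with $y\in K$ contains more than $\theta Nq$ of the $Y_i$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $z\in K$ such that $\B(z,r)$ contains at most $\theta Nq$ of the $Y_i$. By \eqref{eq:chernoff}, a fixed $z$ lies in $S$ with probability at most $\eta=\exp(-(1-\theta)^2Nq/2)$. Thus $\E\,\mu(S)\le\eta$ by Fubini's theorem, and $\Prob(\mu(S)\ge q)\le\eta/q$ by Markov's inequality. When $\mu(S)<q$, each ball $\B(y,r)$ with $y\in K$ has more mass than $S$. It therefore contains a point $z\in K\setminus S$, and $\B(z,r)\subseteq\B(y,2r)$.
\end{proof}

\begin{theorem}[Approximation]\label{th:main}
Assume \textup{(H1)--(H4)}, and let $1\le k\le N$. Then \eqref{eq:error} fails with probability at most
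\[\exp(-98N\sigma^2/b^2)+\alpha^{-1}\sigma^{-\ell}\exp(-c_\ell N\sigma^2/D^2),\qquad c_\ell=32(2^\ell-2^{-\ell})^2.\]
(If $D=0$, the second term is read as zero.)
\end{theorem}

\begin{proof}
Let $(X_i,Y_i)$ be $N$ independent copies of the coupling in (H4). Take $P=(X_1,\dots,X_N)$, and let $\lambda$ be the uniform measure on the $Y_i$. Set
\[u=m_0^{-1/2}\sigma,\qquad r=4u+4(m_0/\alpha)^{1/\ell},\qquad\text{so that}\quad\eps=3(2r+10u).\]
By the Transport Lemma, \eqref{eq:error} holds as soon as
\begin{itemize}
\item[(a)] $\W(\lambda,\U)\le10\sigma$, and
\item[(b)] every ball $\B(y,2r)$ with $y\in K$ contains at least $k$ of the $Y_i$.
\end{itemize}

Matching $X_i$ with $Y_i$ shows that (a) can fail only if $\sum_i\norm{X_i-Y_i}^2>100N\sigma^2$. By (H4) and Markov's inequality for $\exp(\sum_i\norm{X_i-Y_i}^2/b^2)$, this has probability at most $\exp((2-100)N\sigma^2/b^2)$.

If $2r\ge D$, then (b) is certain. Otherwise $8u<D$, and with $q=\alpha r^\ell$ we have
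\begin{equation}\label{eq:three}
k=N\sigma^2/u^2\ge64N\sigma^2/D^2,\qquad Nq\ge4^\ell k,\qquad q\ge\alpha\sigma^\ell.
\end{equation}
By the Counting Lemma with $\theta=4^{-\ell}$, (b) fails with probability at most
\[q^{-1}\exp\bigl(-(2^\ell-2^{-\ell})^2k/2\bigr)\le\alpha^{-1}\sigma^{-\ell}\exp(-c_\ell N\sigma^2/D^2).\qedhere\]
\end{proof}

It remains to put the probability in the form used in \cite{GMM}.

\begin{corollary}[Original Form]\label{cor:form}
Assume \textup{(H1)--(H4)} and let $L\ge\max(1,D,b,\sigma)$. Then \eqref{eq:error} holds with probability at least \eqref{eq:form}, where
\[\beta=\min(98,c_\ell)\,L^{-2\ell-4},\qquad\gamma=L^\ell+1/\alpha.\]
In each of the following cases, \textup{(H4)} follows from the other hypotheses and the constants depend only on $\mu$:
\begin{itemize}
\item[(i)] the support of $\nu$ has diameter at most $D$, and $\sigma$ is arbitrary;
\item[(ii)] $\nu$ is the convolution of $\mu$ with $\mathcal N(0,d^{-1}\sigma^2\,\mathrm{Id})$, and $\sigma\le1$.
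\end{itemize}
\end{corollary}

\begin{proof}
The first claim follows from $\max(\sigma^{2+2\ell},\sigma^4)\le L^{2\ell+2}\sigma^2$ and $1\le L^\ell\sigma^{-\ell}$. In case (ii), take $b=2\sigma$ and $L=\max(2,D)$. In case (i), the two supports are at distance at most $\sigma$, so every coupling has $\norm{X-Y}\le b:=2D+\sigma$. If $\sigma\le D$, take $L=\max(1,3D)$. If $\sigma>D$, then $\norm{X-Y}\le3\sigma$ and $2r\ge D$, so (a) and (b) are both certain.
\end{proof}

\section{Discussion}\label{sec:discussion}

\para{The tail hypothesis}
We first show that Theorem~\ref{th:main} covers every noise distribution for which an exponential bound is possible.

\begin{proposition}[Necessity]\label{prop:necessary}
Fix $\mu,\nu,\sigma$ satisfying \textup{(H1)} and \textup{(H2)}. Suppose there are $C,c>0$ such that, for $k=1$ and every $N$, inequality \eqref{eq:error} fails with probability at most $Ce^{-cN}$. Then \textup{(H4)} holds for some $b$.
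\end{proposition}

\begin{proof}
For $k=1$, the function $\dw$ vanishes at the first sample point $X_1$, so the error is at least $\dd_K(X_1)$. Also $\eps\le A\sqrt N$, where $A=54\sigma+24\alpha^{-1/\ell}$. Therefore
\begin{equation}\label{eq:lower}
\Prob\bigl(\eqref{eq:error}\text{ fails}\bigr)\ge\nu\{x:\dd_K(x)>A\sqrt N\}.
\end{equation}
Let $(X,Y)$ be an optimal coupling. Since $\norm{X-Y}\le\dd_K(X)+D$, the hypothesis and \eqref{eq:lower} show that $Z=\norm{X-Y}^2$ has an exponential tail. The function $\phi(t)=\ln\E e^{tZ}$ is then smooth near $0$, with $\phi(0)=0$ and $\phi'(0)=\E Z\le\sigma^2$. So $\phi(t)\le2\sigma^2t$ for some $t>0$, which is (H4) with $b=t^{-1/2}$.
\end{proof}

For a counterexample to the statement without (H4), convolve $\mu$ with a centered density that has variance $\sigma^2$ and polynomial tails. The right side of \eqref{eq:lower} then decays only polynomially in $N$.

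\para{The constants}
Even for compactly supported noise, $\beta$ and $\gamma$ cannot depend on $\mu$ alone. Given $N$, move a fraction $\sigma^2/(2A\sqrt N+D)^2$ of $\mu$ to one point at distance $2A\sqrt N$ from $K$. The resulting $\nu$ satisfies (H2), and the right side of \eqref{eq:lower} has order $1/N$.

The explicit values in \cite{GMM}, namely $\beta=D^{-2}\max(8/(\alpha5^\ell)^2,32)$ and $\gamma=1+\alpha5^\ell$, fail even for $\nu=\mu$. Let $\mu$ be uniform on $[0,1]$, with $\ell=\alpha=1$, and take $k=1$, $N=100$, $\sigma=10^{-3}$. Then $\eps=0.78$, so \eqref{eq:error} fails when $P\subseteq[0,0.2]$, an event of positive probability. Now multiply all lengths by $t$, which divides $\alpha$ by $t$. The probability of failure is unchanged, but with these constants \eqref{eq:form} tends to $1$ as $t\to\infty$.

\para{Arbitrary noise}
Heavy tails do no harm to the sublevel sets below the level $D$, and the same method shows it.

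\begin{proposition}[Capped Approximation]\label{prop:capped}
Assume only \textup{(H1)--(H3)}, with $\ell\ge1$. Except with probability at most $(1+\alpha^{-1}\sigma^{-\ell})\exp(-32N\sigma^2/D^2)$,
\[\norm{\min(\dw,D)-\min(\dd_K,D)}_\infty\le\eps.\]
\end{proposition}

\begin{proof}
Use the notation of the proof of Theorem~\ref{th:main}, with an optimal coupling. We may assume $\eps<D$. Then $2r<D$ and $10u<D$, and \eqref{eq:three} holds. Put $\xi_i=\min(\norm{X_i-Y_i},D)$. Since $\E\exp(\xi_i^2/D^2)\le1+2\sigma^2/D^2$, the argument for (a) gives
\[\sum_i\xi_i^2\le100N\sigma^2=k(10u)^2,\]
except with probability at most $\exp(-98N\sigma^2/D^2)$. By the Counting Lemma with $\theta=1/2$, every ball $\B(y,2r)$ with $y\in K$ contains more than $2k$ of the $Y_i$, except with probability at most $q^{-1}e^{-k/2}\le\alpha^{-1}\sigma^{-\ell}\exp(-32N\sigma^2/D^2)$.

Suppose both events occur. At most $k$ indices have $\xi_i>10u$, and the others have $\norm{X_i-Y_i}\le10u$. Hence $\dk\le2r+10u$ on $K$, and the Witness Lemma gives $\dw\le\dd_K+\eps$. In the other direction, $\min(\dd_K(x),D)\le\norm{x-X_i}+\xi_i$ for every $i$, so Minkowski's inequality gives $\min(\dd_K,D)\le\dw+10u$. The two bounds imply the claim.
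\end{proof}

This statement has content only for $\sigma<D$. As in Corollary~\ref{cor:form}, with $L=\max(1,D)$, its probability is therefore at least \eqref{eq:form} for constants that depend only on $\mu$. The inference of Betti numbers in \cite{GMM} uses only the interleaving of sublevel sets up to the level $4\eps$. That interleaving thus remains available for every $\nu$ allowed by (H2), provided $\ell\ge1$ and $4\eps<D$.

\end{document}
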